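\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[paper=a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\So}{S^{\mathrm{odd}}}
\newcommand{\Se}{S^{\mathrm{even}}}

\begin{document}

\title[Existence for Brill--Noether loci of type II]
{Staircase Schur functions: the existence theorem for Mukai's
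Brill--Noether loci of type II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a vector bundle of rank two on a curve of genus $g\ge2$.
Mukai's Brill--Noether loci of type II consist of the rank two bundles $E$
with $\det E=K\otimes\det F$ and $\dim\Hom(F,E)\ge\nu$. We prove that, on
every curve and for every $F$, a semistable such $E$ exists as soon as the
expected dimension is nonnegative. It can be chosen stable if $\deg F$ is odd,
or if the curve and $F$ are general. We give a formula for the virtual number
of these bundles, and extend the existence of semistable $E$ to symplectic and
orthogonal bundles $F$ of all higher ranks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Special bundles of rank two}
Let $C$ be a smooth complex projective curve of genus $g\ge2$, with canonical
bundle $K$. The existence theorem of Kempf and Kleiman--Laksov \cite{Ke,KL}
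says that $C$ carries line bundles of a given degree with a given number of
sections whenever a count of parameters predicts it. Ghione and Lazarsfeld
\cite{Gh,La} proved that this remains true when the line bundles are twisted
by any fixed vector bundle. For stable bundles of higher rank the analogous
statement is false in general. Deciding which Brill--Noether loci, twisted or
not, are nonempty is one of the basic open problems of the theory; see the
survey \cite{Ne}.

Mukai \cite{Mu01} singled out two families of loci in rank two that carry an
additional symmetry. The loci of \emph{type III} consist of bundles with
determinant $K$ and many sections, and are symmetric degeneracy loci. The loci
of \emph{type II} are their skew-symmetric counterparts. To define them, fix a
bundle $F$ of rank two. If $E$ has rank two and $\det E\cong K\otimes\det F$,
then $\dim\Hom(F,E)\equiv\deg F \pmod 2$.

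\begin{defi}[Mukai]
For an integer $\nu\ge0$ with $\nu\equiv\deg F\pmod2$, the
\emph{Brill--Noether locus of type II} is
\[
M_C(2,K:\nu F)=\{E\text{ stable of rank }2 \mid
\det E\cong K\otimes\det F,\ \dim\Hom(F,E)\ge\nu\}.
\]
Its \emph{expected dimension} is $3g-3-\binom\nu2$.
\end{defi}

For instance, Mukai obtains Fano threefolds of genus $9$ in this way, with
$g=\nu=3$. The first question about these loci is the one answered by Kempf
and Kleiman--Laksov for line bundles:
\begin{quote}
\emph{Is $M_C(2,K:\nu F)$ nonempty whenever its expected dimension is
nonnegative?}
\end{quote}
Our main result is the following answer.

\begin{thm}\label{thm:main}
Let $F$ be any vector bundle of rank two on $C$. Let $\nu\equiv\deg F\pmod2$
be a nonnegative integer with $\binom\nu2\le3g-3$. Then there is a semistable
bundle $E$ of rank two with
\[
\det E\cong K\otimes\det F,\qquad \dim\Hom(F,E)\ge\nu .
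\]
If $\deg F$ is odd, or if the pair $(C,F)$ is general, then $E$ can be chosen
stable, so that $M_C(2,K:\nu F)\neq\emptyset$.
\end{thm}

For arbitrary $g$ and $F$, the earlier existence results that we know of start
from line bundles. When $\deg F$ is even, the theorem of Ghione and Lazarsfeld
gives a split semistable $E$ with $\nu=2\lfloor\sqrt g\rfloor$. Hitching, Hoff
and Newstead \cite{HHN} construct stable points of twisted loci from such
split bundles. Theorem \ref{thm:main} covers the whole expected range, which
extends to about $\sqrt{6g}$.

For type III, the corresponding question was raised by Bertram--Feinberg
\cite{BF} and Mukai \cite{Mu95}. It was studied by degeneration in \cite{Te04}
and by intersection theory in \cite{LNP,FJP}. The papers closest to ours are
those of Lange, Newstead and Park \cite{LNP} and of Lange, Newstead and Strehl
\cite{LNS}. We follow their strategy: write down the virtual class, pass to
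the Hecke correspondence in even degree, and use the intersection numbers of
Thaddeus \cite{Th}. The difficulty is to show that the resulting alternating
sum is not zero. For their loci they reduce it modulo a prime equal to the
genus, which succeeds in part of the expected range. We determine its sign
instead.

The proof applies to self-dual bundles $F$ of any higher rank.

\begin{thm}\label{thm:general}
Let $F$ be a vector bundle of rank $m$ on $C$, with a nondegenerate bilinear
form with values in a line bundle $\Lambda$. Let $\nu\ge0$, and suppose that
one of the following holds:
\begin{enumerate}
\item the form is alternating, $m\ge2$, $\nu\equiv\deg F\pmod2$ and
$\binom\nu2\le3g-3$;
\item the form is symmetric, $m\ge3$ and $\binom{\nu+1}2\le3g-3$.
\end{enumerate}
Then there is a semistable bundle $E$ of rank two with
$\det E\cong K\otimes\Lambda$ and $\dim\Hom(F,E)\ge\nu$.
\end{thm}

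\subsection*{Virtual classes and Umemura polynomials}
The virtual class of each of these loci is a multiple of the Schur function of
a staircase partition $(k,k-1,\dots,1)$. On the moduli space of bundles, its
power sums specialize to an arithmetic progression $p_j=n+jz$. By a theorem of
Noumi and Yamada \cite{NY}, this specialization gives, up to normalization,
the Umemura polynomials of the fifth Painlev\'e equation. Their coefficients
have a regular pattern of signs, which matches that of the Bernoulli numbers
in Thaddeus' formula. The intersection number thus becomes a sum of
nonnegative terms, $\So_k(m)$ or $\Se_k(m)$, corrected by a single number
$A_k$ which does not depend on $m$ (Definition \ref{def:SA}). In particular we
get the following count.

\begin{thm}\label{thm:count}
In Theorem \ref{thm:main}, suppose that $\binom\nu2=3g-3$, and put $k=\nu-1$.
If the semistable bundles $E$ in question are finite in number and all stable,
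then their number, counted with multiplicities, is
\[
\frac{g!}{2^{g-1}\prod_{i=1}^k(2i-1)!!}\cdot
\begin{cases}\So_k(2)+A_k&\text{if $\nu$ is odd,}\\
\Se_k(2)-A_k&\text{if $\nu$ is even.}\end{cases}
\]
\end{thm}

For $(g,\nu)=(2,3),(3,4),(6,6),(8,7)$ the formula gives $1,1,4,32$.

The intersection number is computed in Section \ref{sec:int}, and the signs
are determined in Section \ref{sec:pos}. In Section \ref{sec:nonzero} we show
that the correction $A_k$ does not cancel the sum in any case that we need.
The three theorems are deduced in Section \ref{sec:proofs}.

\section{Notation and preliminaries}

\subsection{Staircase Schur functions}
\begin{notation}
For $k\ge1$ we put
\[
\delta=(k,k-1,\dots,1),\qquad N=\binom{k+1}2,\qquad
H_k=\prod_{i=1}^k(2i-1)!!,\qquad \ell=\Big\lceil\frac N3\Big\rceil .
\]
Since $N\not\equiv2\pmod3$, we have $3\ell=N+2\tau$ with $\tau\in\{0,1\}$.
For $i\ge1$ let
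\[
c_i(n)=(n+i-1)(n+i-3)\cdots(n-i+1),
\]
a monic polynomial of degree $i$. The sum of the elements of a finite set $J$
is denoted by $\Sigma J$.
\end{notation}

We use the following facts from \cite[I.3, III.8]{Ma}. The Schur function
$s_\delta$ is a polynomial in the odd power sums $p_1,p_3,\dots$, and equals
the Schur $P$-function $P_\delta=2^{-k}Q_\delta$. The Jacobi--Trudi formula
reads
\begin{equation}\label{eq:JT}
s_\delta=\det(h_{2i-j})_{1\le i,j\le k},\qquad
\sum_r h_rt^r=\exp\sum_{j\text{ odd}}\frac{p_jt^j}{j}.
\end{equation}
The number $H_k$ is the product of the hook lengths of $\delta$. Hence $p_1^N$
has coefficient $1/H_k$ in $s_\delta$. By the hook-content formula,
$H_ks_\delta$ becomes $c_1(n)\cdots c_k(n)$ when all $p_j$ are set equal to
$n$.

\begin{defi}
The \emph{Umemura polynomial} $U_k(n,z)$ is the value of $H_ks_\delta$ at
$p_j=n+jz$. All its monomials have degree congruent to $N$ modulo $2$. We
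define numbers $e_{j,h}$, depending on $k$, by
\[
U_k(n,z)=\sum_{j+h\equiv N\ (2)}(-1)^{(N-j-h)/2}\,e_{j,h}\,n^jz^h .
\]
\end{defi}

Thus $U_k(n,0)=c_1(n)\cdots c_k(n)$, and the homogeneous part of highest degree
of $U_k$ is $(n+z)^N$.

\begin{ex}
We have $U_1=n+z$. From $3s_{(2,1)}=p_1^3-p_3$ we get
\[
U_2=n(n^2-1)+3(n^2-1)z+3nz^2+z^3 .
\]
\end{ex}

We write $B_q$ and $B_q(t)$ for the Bernoulli numbers and polynomials. Recall
that $2^qB_q(\frac12)=(2-2^q)B_q$, which vanishes for odd $q$.

\begin{defi}\label{def:SA}
We put
\begin{gather*}
A_k=\sum_{j=0}^{\ell}\frac{(-1)^je_{j,\ell-j}}{j+1},\\
\So_k(m)=\sum_q(1-2^{1-q})\frac{|B_q|}{q}\,e_{q-1,\ell+1}\,m^q,\qquad
\Se_k(m)=\sum_q\frac{|B_q|}{q}\,e_{q-1,\ell+1}\,m^q,
\end{gather*}
where $q$ runs over the even integers with $2\le q\le N-\ell$.
\end{defi}

\subsection{Moduli of bundles of odd degree}
Let $M$ be the moduli space of stable bundles of rank two on $C$ with a fixed
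determinant of odd degree. It is a smooth irreducible projective variety of
dimension $3g-3$, with a universal bundle $\cE$ on $C\times M$. Let
$\varphi\in H^2(C)$ be the class of a point. The classes
$\alpha\in H^2(M)$, $\beta\in H^4(M)$ and $\gamma\in H^6(M)$ are defined by the
K\"unneth decomposition
\begin{equation}\label{eq:newstead}
c_1(\cE)^2-4c_2(\cE)=\beta-4\psi-2\alpha\varphi,\qquad \psi^2=\gamma\varphi,
\end{equation}
where $\psi\in H^1(C)\otimes H^3(M)$. All cohomology has rational
coefficients.

\begin{thm}[Thaddeus \cite{Th}]\label{thm:thaddeus}
Let $b+2r+3c=3g-3$ and $q=b+c+1-g$. The integral of
$\alpha^b\beta^r\gamma^c$ over $M$ is zero if $q<0$, and otherwise
\[
\int_M\alpha^b\beta^r\gamma^c
=(-1)^{g-c}\frac{g!\,b!}{(g-c)!\,q!}\,2^{2g-2-c}(2^q-2)B_q .
\]
\end{thm}

\begin{rem}\label{rem:genus}
If $g$ and $c$ are both increased by $t$, this number is multiplied by
$2^t(g+t)!/g!$. The factor does not depend on the monomial.
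\end{rem}

\subsection{Isotropic degeneracy loci}
Let $X$ be a smooth irreducible projective variety, $\Phi$ a line bundle on
$X$, and $\pi:C\times X\to X$ the projection. Let $\cW$ be a vector bundle on
$C\times X$ with a nondegenerate bilinear form with values in
$K\boxtimes\Phi$. For odd $j$ we define $p_j\in H^{2j}(X)$ by
\begin{equation}\label{eq:pj}
2p_j=-j!\,\big[\ch(R\pi_*\cW)\,e^{-c_1(\Phi)/2}\big]_j ,
\end{equation}
and we write $s_\delta(\cW)\in H^{2N}(X)$ for the value of $s_\delta$ at these
classes. If the form is symmetric, the parity of $h^0(\cW_y)$ does not depend
on $y\in X$. This is a theorem of Mumford \cite{Mum}, valid over any connected
base.

\begin{prop}\label{prop:class}
If the form is alternating, let $Z=\{y\mid h^0(\cW_y)\ge k\}$. If it is
symmetric and $h^0(\cW_y)\equiv k+1\pmod 2$, let
$Z=\{y\mid h^0(\cW_y)\ge k+1\}$. In both cases every component of $Z$ has
codimension at most $N$, and $Z$ is nonempty if $s_\delta(\cW)\ne0$. If $Z$
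has pure codimension $N$, its class is $2^ks_\delta(\cW)$ in the first case
and $s_\delta(\cW)$ in the second.
\end{prop}

\begin{proof}
This is standard, and we recall how it reduces to the published formulas. By
the squaring principle \cite{HT} we may assume that $\Phi$ is a square, and
then, after twisting $\cW$, that it is trivial. Take a reduced effective
divisor $D$ of large degree on $C$. As in \cite{Mum}, the sum of residues
defines a nondegenerate form on $\mathcal V=\pi_*(\cW(D)/\cW(-D))$, with the
same symmetry as the form on $\cW$. The subbundles
\[
\mathcal A=\pi_*\cW(D),\qquad \mathcal B=\pi_*(\cW/\cW(-D))
\]
are maximal isotropic, and $\mathcal A_y\cap\mathcal B_y=H^0(\cW_y)$. Thus $Z$
is the isotropic degeneracy locus attached to the strict partition $\delta$,
which also defines its scheme structure. Such a locus has codimension at most
$N$. It supports a class equal to $Q_\delta$ in the alternating case and to
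$P_\delta$ in the symmetric case, and this is its fundamental class when the
codimension is $N$ \cite{DP,Fu,AF}. In the form given in \cite{AF}, these
functions are evaluated by setting
\[
\exp\Big(2\sum_{j\text{ odd}}p_j/j\Big)=c(\mathcal V-\mathcal A-\mathcal B).
\]
Since $\mathcal V-\mathcal A-\mathcal B=-R\pi_*\cW$ in $K$-theory, this is
\eqref{eq:pj}.
\end{proof}

\section{Virtual classes via Umemura polynomials}\label{sec:int}

In this section $F$ is a bundle of rank $m$ with a nondegenerate symmetric or
alternating form with values in $\Lambda$.

\subsection{Two families of semistable bundles}
Fix a point $o\in C$. Put $\varepsilon=0$ if $\deg\Lambda$ is odd and
$\varepsilon=1$ if it is even. Let $M$ be the moduli space of stable bundles
with determinant $K\otimes\Lambda(\varepsilon o)$, and write
$\det\cE=(K\otimes\Lambda(\varepsilon o))\boxtimes\Phi$.

If $\varepsilon=0$, let $X=M$ and $\cE'=\cE$, and let $x$ be a formal square
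root of $\beta/4$. Only its even powers will occur.

If $\varepsilon=1$, let $X$ be the Hecke correspondence, that is, the
$\mathbb P^1$-bundle over $M$ of rank one quotients of $\cE|_{o\times M}$. Let
$\cE'$ be the kernel of the tautological surjection from $\cE$ to the sheaf
$\cO_X(1)$ supported on $o\times X$. The class
\[
x=c_1(\cO_X(1))-\tfrac12c_1(\Phi)
\]
has degree one on the fibres of $X\to M$ and satisfies $x^2=\beta/4$. By
stability of $\cE_y$, a line subbundle of $\cE'_y$ has degree less than
$(\deg\cE'_y+1)/2$. As $\deg\cE'_y$ is even, $\cE'_y$ is semistable.

In both cases $\dim X=3g-3+\varepsilon$, and $\cE'$ is a family of semistable
bundles with determinant $K\otimes\Lambda$. The bundle
\[
\cW=F^*\otimes\cE'
\]
has a nondegenerate form with values in $K\boxtimes\Phi$. This form is
symmetric if the form on $F$ is alternating, and conversely. Moreover
$H^0(\cW_y)=\Hom(F,\cE'_y)$.

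\begin{lemma}\label{lem:pj}
For odd $j$, the classes \eqref{eq:pj} are
\[
p_j=m\Big(\frac{\alpha x^{j-1}}4-\frac{(j-1)\gamma x^{j-3}}8
+\frac{\varepsilon x^j}2\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:newstead} we have $\ch(\cE)=2e^{c_1(\cE)/2}\cosh\xi$, where
$\xi^2=x^2-\psi-\alpha\varphi/2$. The bundles $F^*\otimes\cE_y$ have slope
$g-1+\varepsilon/2$, so that
\[
\ch(F^*\otimes\cE)\td(C)\,e^{-c_1(\Phi)/2}=m(2+\varepsilon\varphi)\cosh\xi .
\]
The Grothendieck--Riemann--Roch theorem now gives
\[
\ch(R\pi_*\cW)\,e^{-c_1(\Phi)/2}
=2m\,\pi_*\cosh\xi+\varepsilon m(\cosh x-e^x)
=2m\,\pi_*\cosh\xi-\varepsilon m\sinh x .
\]
Hence $2p_j=-2m\,\pi_*(\xi^{j+1})/(j+1)+\varepsilon mx^j$. It remains to note
that
\[
\pi_*(\xi^{2r})=-\frac r2\,\alpha x^{2r-2}+\binom r2\gamma x^{2r-4}.\qedhere
\]
\end{proof}

\begin{ex}
For $m=2$, $\varepsilon=0$ and $k=2$ we find
$s_\delta(\cW)=(\alpha^3-\alpha\beta+4\gamma)/24$. In genus $3$, its product
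with $\alpha^3$ is $(224+64+96)/24=16$. This is the degree of a Fano threefold
of genus $9$, in agreement with \cite{Mu01}.
\end{ex}

\subsection{Intersection theory}
The smallest genus for which $N\le3g-3$ is $\ell+1$.

\begin{thm}\label{thm:integral}
If $g=\ell+1$, then
\[
\int_Xs_\delta(\cW)\,(-x)^{\varepsilon}(-x^2)^{\tau}
=\frac{g!}{H_k}\Big(\frac m4\Big)^{\ell}\cdot
\begin{cases}\So_k(m)+A_k&\text{if $\deg\Lambda$ is odd,}\\
\Se_k(m)-A_k&\text{if $\deg\Lambda$ is even.}\end{cases}
\]
\end{thm}

\begin{proof}
Let $V(a,z)=U_k(a-z,z)$. This is the value of $H_ks_\delta$ at
$p_j=a+(j-1)z$. Since $p_1$ does not involve $z$, the monomials $a^bz^c$ of $V$
satisfy $b+3c\le N\le3\ell$. They also satisfy $b+c\equiv N\equiv\ell\pmod2$.
By Lemma \ref{lem:pj},
\begin{equation}\label{eq:subst}
H_k\,s_\delta(\cW)
=x^N\,V\Big(\frac{m\alpha}{4x}+\frac{\varepsilon m}2,\,
-\frac{m\gamma}{8x^3}\Big),
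\end{equation}
and no negative power of $x$ remains once the right hand side is expanded.

We introduce two linear maps. The first sends a polynomial in $a,z$, of degree
at most $\ell$ in $z$, to a polynomial in $n$. The second sends a polynomial in
$n$ to a number. They are given by
\[
\mathcal R\big(f(a)z^c\big)=\frac{f^{(\ell-c)}(n)}{(g-c)!},\qquad
\langle n^q\rangle=m^qB_q(\tfrac12).
\]
For $b+3c\le3\ell$ and even $q=b+c-\ell$, Theorem \ref{thm:thaddeus} gives
\begin{equation}\label{eq:monomial}
\int_Xx^{3\ell+\varepsilon}\Big(\frac{m\alpha}{4x}\Big)^b
\Big(-\frac{m\gamma}{8x^3}\Big)^c
=g!\Big(-\frac m4\Big)^{\ell}\big\langle\mathcal R(a^bz^c)\big\rangle .
\end{equation}
Indeed, with $2r=3\ell-b-3c$, the left hand side equals
$(-1)^cm^{q+\ell}2^{-b-3\ell}\int_M\alpha^b\beta^r\gamma^c$, while
$\mathcal R(a^bz^c)$ is $b!\,n^q/((g-c)!\,q!)$ for $q\ge0$ and zero for $q<0$.
If $\varepsilon=1$, then \eqref{eq:monomial} also holds for odd $q$. In that
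case the integrand is pulled back from $M$, and both sides vanish.

The map $\mathcal R$ commutes with translations of the first variable, and
$\langle(n+m/2)^q\rangle=m^qB_q(1)$. Write $\mathcal R(V)=\sum r_qn^q$, where
only even $q$ occur. From \eqref{eq:subst} and \eqref{eq:monomial} we obtain
\begin{equation}\label{eq:bern}
\int_Xs_\delta(\cW)\,x^{2\tau+\varepsilon}
=\frac{g!}{H_k}\Big(-\frac m4\Big)^{\ell}
\sum_qr_q\,m^qB_q\Big(\frac{1+\varepsilon}2\Big).
\end{equation}

By Taylor's formula, the derivative of $\mathcal R(V)$ is the coefficient of
$z^g$ in $V(n+z,z)=U_k(n,z)$. Since $(N-\ell)/2=\ell-\tau$, this means that
\[
r_q=(-1)^{\ell-\tau+q/2}\,\frac{e_{q-1,\ell+1}}q\qquad(q\ge2).
\]
For the constant term, note that $\mathcal R(a^bz^c)=1/(b+1)$ if $b+c=\ell$.
Denoting homogeneous parts of degree $\ell$ by the superscript $[\ell]$, we get
\[
r_0=\int_0^1V^{[\ell]}(a,1)\,da=\int_0^1U_k^{[\ell]}(-t,1)\,dt
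=(-1)^{\ell-\tau}A_k .
\]
Finally, for even $q\ge2$ we have
$(-1)^{q/2}B_q(\frac12)=(1-2^{1-q})|B_q|$ and $(-1)^{q/2}B_q(1)=-|B_q|$.
Substituting in \eqref{eq:bern} proves the theorem.
\end{proof}

\section{Positivity of the coefficients}\label{sec:pos}

For $J\subseteq\{1,\dots,k\}$ we put
\[
d_J=\prod_{i\in J,\ j\notin J}\frac{i+j}{|i-j|}.
\]
Here and below, complements are taken in $\{1,\dots,k\}$. In this section we
prove the following expansion.

\begin{thm}\label{thm:expansion}
We have
\[
U_k(n,z)=\sum_Jd_J\,z^{\Sigma J}\prod_{i\notin J}c_i(n),
\qquad\text{and}\qquad \sum_{\Sigma J=h}d_J=\binom Nh .
\]
\end{thm}

An expansion with the same weights $d_J$ was found for the sixth Painlev\'e
equation by Noumi, Okada, Okamoto and Umemura \cite{NOOU}. For its proof,
generalizations and degenerations, see Kirillov and Taneda \cite{KT}. Theorem
\ref{thm:expansion} belongs to this family of identities and we do not claim
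it as new, but we give a direct proof of the version we need. First we state
its consequence. Let
\[
\tilde c_1(y)=y,\qquad \tilde c_2(y)=y^2+1,\qquad
\tilde c_{i+2}(y)=\big(y^2+(i+1)^2\big)\,\tilde c_i(y).
\]
The coefficients of $\tilde c_i$ are those of $c_i$ with their alternating
signs removed.

\begin{cor}\label{cor:e}
The number $e_{j,h}$ is the coefficient of $y^j$ in
$\sum_{\Sigma J=h}d_J\prod_{i\notin J}\tilde c_i(y)$. In particular,
$e_{j,h}\ge0$.
\end{cor}

To prove the theorem, we show that both sides solve the same equation. Put
$\theta=z\partial_z$, and for a function $f(n,z)$ put $f_\pm=f(n\pm1,z)$. The
equation is
\begin{equation}\label{eq:hirota}
\theta^2\log(f_+f_-)+\Big(\theta\log\frac{f_+}{f_-}\Big)^2
+n\,\theta\log\frac{f_+}{f_-}=0 .
\end{equation}
It is preserved when $f$ is multiplied by a function of $n$ alone.

\subsection{The Schur function}
\begin{lemma}\label{lem:U}
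The polynomial $U=U_k$ satisfies \eqref{eq:hirota}.
\end{lemma}

\begin{proof}
Substitute $t=\tanh(u/2)$ in \eqref{eq:JT}. For $p_j=n+jz$ we get
$\sum h_rt^r=e^{\zeta}$, where $\zeta=(nu+z\sinh u)/2$. The $j$-th column of
the determinant consists of the coefficients of $t,t^3,\dots,t^{2k-1}$ in
$t^{j-1}e^\zeta$.

For a power series $\Psi$, let $\omega(\Psi)$ be the column of its
coefficients of $u,u^3,\dots,u^{2k-1}$. Passing from $t$ to $u$ changes such
columns by a constant invertible matrix. Multiplying $\Psi$ by an even series
with constant term $1$ changes $\omega(\Psi)$ by a unitriangular matrix. The
functions $t^{j-1}\cosh^{k-1}(u/2)$, for $1\le j\le k$, form a basis of the
span of the $e^{su}$ with $s=\frac{k-1}2,\frac{k-3}2,\dots,\frac{1-k}2$.
Therefore
\[
U=\kappa\det\big(\omega(e^{\zeta+su})\big)_s
\]
for a nonzero constant $\kappa$ which depends only on $k$.

Consider the $k+1$ columns $w_j=\omega(e^{\zeta+(k/2-j)u})$, for
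$0\le j\le k$, and their minors
\[
a_j=(-1)^j\kappa\det(w_0,\dots,\widehat{w_j},\dots,w_k).
\]
Then $a_0=U_-$ and $a_k=(-1)^kU_+$. The minors do not change if all the series
are multiplied by $e^{z(\cosh u-1)/2}$, or all by $e^{-z(\cosh u-1)/2}$. In the
first case the new columns satisfy $2\partial_zw_j=w_{j-1}-w_j$, and in the
second $2\partial_zw_j=w_j-w_{j+1}$. Writing a prime for $\partial_z$, we
deduce
\begin{equation}\label{eq:a1}
2a_0'=-ka_0-a_1,\qquad 2a_k'=ka_k+a_{k-1}.
\end{equation}

Put $v=e^{-u}$, $a(v)=\sum a_jv^j$ and $b(v)=\sum a_{k-j}v^j$. Let
\[
\Psi(u)=e^{\zeta}v^{-k/2}a(v),\qquad
\check\Psi(u)=\Psi(-u)=e^{-\zeta}v^{-k/2}b(v).
\]
Since $\sum a_jw_j=0$, the odd part of $\Psi$ is $O(u^{2k+1})$. For general
$(n,z)$, expand $\lambda=\log(a/b)$ as $\lambda_0+\lambda_1v+\cdots$. By
\eqref{eq:a1},
\begin{equation}\label{eq:lambda}
\lambda_0'=-\big(\log(U_+/U_-)\big)',\qquad
\lambda_1=-2\big(\log(U_+U_-)\big)' .
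\end{equation}
Now form the two Wronskians
\begin{align*}
\check\Psi\,\partial_u\Psi-\Psi\,\partial_u\check\Psi
&=\tfrac12v^{-k-1}ab\,\big(z+2nv+zv^2-2v^2\partial_v\lambda\big),\\
\check\Psi\,\partial_z\Psi-\Psi\,\partial_z\check\Psi
&=\tfrac12v^{-k-1}ab\,\big(1-v^2+2v\lambda'\big).
\end{align*}
Both are Laurent polynomials in $v$ with exponents between $-k-1$ and $k+1$.
Both vanish to order at least $2k$ at $u=0$, so they are divisible by
$(v^{-1}-2+v)^k$. The first is even in $u$, hence its quotient is a linear
combination of $v^{-1}+v$ and $1$. The second is odd and nonzero, hence its
quotient is a nonzero multiple of $v^{-1}-v$. Their ratio takes the value $z$
at $v=0$. So there is a $\mu$, independent of $v$, such that
\[
\big(z+2nv+zv^2-2v^2\partial_v\lambda\big)(1-v^2)
=(z+\mu v+zv^2)\big(1-v^2+2v\lambda'\big).
\]
The coefficients of $v$ and $v^2$ give $\mu=2n-2z\lambda_0'$ and
$-(z\lambda_1)'=\mu\lambda_0'$. Eliminating $\mu$ and inserting
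\eqref{eq:lambda}, we obtain \eqref{eq:hirota}.
\end{proof}

\subsection{The sum over subsets}
\begin{lemma}\label{lem:T}
The function
\[
T(n,z)=\sum_Jd_J\,z^{\Sigma J}\prod_{i\in J}\frac1{c_i(n)}
\]
satisfies \eqref{eq:hirota}. Moreover, $\sum_Jd_Jz^{\Sigma J}=(1+z)^N$.
\end{lemma}

\begin{proof}
For constants $b_1,\dots,b_k$ let $\phi_i=z^{-i/2}+(-1)^{i-1}b_iz^{i/2}$. We
take Wronskians with respect to $\theta$. By multilinearity,
$\Wr(\phi_1,\dots,\phi_k)$ is a combination of the Vandermonde determinants of
the numbers $\pm i/2$. Let $J$ be the set of indices with a plus sign. The
corresponding determinant is $d_J\prod_{i\in J}(-1)^{i-1}$ times the one for
$J=\emptyset$. Hence, up to a nonzero constant factor,
\begin{equation}\label{eq:wr}
\Wr(\phi_1,\dots,\phi_k)=z^{-N/2}\sum_Jd_J\,z^{\Sigma J}\prod_{i\in J}b_i .
\end{equation}

Take first all $b_i=1$, and put $z=-e^y$. The $\phi_i$ become odd functions of
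$y$. Their Wronskian therefore vanishes at $y=0$ to order at least
$\sum_{i=1}^k\big((2i-1)-(i-1)\big)=N$. The polynomial $\sum d_Jz^{\Sigma J}$
has degree $N$ and constant term $1$, so it equals $(1+z)^N$.

Now take $b_i=1/c_i(n-1)$, for general $n$. The $\phi_i$ and $z^{n/2}$ are
eigenfunctions of $\theta^2$. By the Darboux--Crum identity \cite{Cr}, the
function $\chi=\Wr(\phi_1,\dots,\phi_k,z^{n/2})/\Wr(\phi_1,\dots,\phi_k)$
satisfies
\begin{equation}\label{eq:crum}
\theta^2\chi+2\chi\,\theta^2\log\Wr(\phi_1,\dots,\phi_k)=\frac{n^2}4\chi .
\end{equation}
The numerator of $\chi$ is $z^{n/2}$ times the Wronskian of the functions
$(\frac n2-\theta)\phi_i$. Up to constant factors, these are the $\phi_i$ with
$b_i$ replaced by $b_i(n-i)/(n+i)$. This number is $1/c_i(n+1)$, because
\begin{equation}\label{eq:shift}
(n-i)\,c_i(n+1)=(n+i)\,c_i(n-1).
\end{equation}
By \eqref{eq:wr}, $\chi$ is thus a constant multiple of $z^{n/2}T_+/T_-$.
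Dividing \eqref{eq:crum} by $\chi$ gives \eqref{eq:hirota}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
The second identity is contained in Lemma \ref{lem:T}. For the first we must
show that $U_k(n,z)/U_k(n,0)=T(n,z)$. Both sides are polynomials in $z$ over
$\mathbb Q(n)$ with constant term $1$, and both solve \eqref{eq:hirota}.
Suppose that they agree modulo $z^h$, where $h\ge1$. Let $\Delta(n)$ be the
difference of their coefficients of $z^h$. The coefficient of $z^h$ in
\eqref{eq:hirota} gives
\[
(n+h)\,\Delta(n+1)=(n-h)\,\Delta(n-1).
\]
By \eqref{eq:shift}, the rational function $c_h\Delta$ is periodic, hence
constant. As $n\to\infty$, both coefficients of $z^h$ are
$\binom Nhn^{-h}+O(n^{-h-1})$. So the constant is zero, and we conclude by
induction on $h$.
\end{proof}

\section{Nonvanishing of the intersection numbers}\label{sec:nonzero}

\begin{thm}\label{thm:nonzero}
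Let $k\ge1$ and $m\ge2$ be integers. Then $\Se_k(m)-A_k\ne0$. Moreover,
$\So_k(m)+A_k>0$ unless $(k,m)=(3,2)$.
\end{thm}

By Corollary \ref{cor:e} we have $\Se_k(m)\ge\So_k(m)\ge\So_k(2)\ge0$. For
$k\ge5$ we shall prove the inequality
\begin{equation}\label{eq:goal}
|A_k|<\So_k(2),
\end{equation}
which implies the theorem for such $k$. Note that
\[
\So_k(2)=\sum_q\eta_q\,e_{q-1,\ell+1},\qquad
\eta_q=\frac{(2^q-2)|B_q|}q
=\frac{2\,(q-1)!}{\pi^q}\Big(1-\frac1{2^q}+\frac1{3^q}-\cdots\Big).
\]
Keeping only the term with $q=N-\ell$, we get for $k\ge5$
\begin{equation}\label{eq:top}
\So_k(2)\ \ge\ \binom N{\ell+1}\eta_{N-\ell}\ >\
1.99\,\frac{N!}{(\ell+1)!\,\pi^{N-\ell}} .
\end{equation}

\subsection{Small staircases}
Table \ref{tab:e} is obtained from Corollary \ref{cor:e}. The weights are most
easily computed from the formula
\[
d_J=\prod_{i\in J}\frac12\binom{k+i}i\binom ki\cdot
\prod_{\substack{i,j\in J\\ i<j}}\Big(\frac{j-i}{j+i}\Big)^2 .
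\]
A set $J$ contributes to $e_{j,h}$ only if its complement has at most $j$ odd
elements. For example, for $k=7$ only $J=\{1,3,5\}$ contributes to $e_{1,9}$,
which equals $3395700\cdot9\cdot225\cdot2304$.

\begin{table}[ht]
\centering\small
\[
\begin{array}{c|rrrrrrr}
j&k=1&k=2&k=3&k=4&k=5&k=6&k=7\\ \hline
0&1&3&0&1575&0&0&0\\
1&1&1&24&2430&604800&638215200&15842977920000\\
2&&&4&1620&564480&1611527400&40698131443200\\
3&&&&850&241920&2133802440&55494456652800\\
4&&&&85&92400&1106683200&61157008281600\\
5&&&&&6160&307510560&51827613868800\\
6&&&&&&62451480&29044168876800\\
7&&&&&&2973880&9289158278400\\
8&&&&&&&1759612377600\\
9&&&&&&&212296268800\\
10&&&&&&&7582009600\\ \hline
A_k&1/2&5/2&-32/3&1409/2&-471800/3&-136747625&-1472598966560
\end{array}
\]
\caption{The coefficients $e_{j,\ell-j}$ and the numbers $A_k$.}\label{tab:e}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:nonzero} for $k\le7$]
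For $k=1$ both sums are empty and $A_1=1/2$. For $k=2,3,4,5$, Corollary
\ref{cor:e} gives the following values of $e_{1,\ell+1},e_{3,\ell+1},\dots$:
\[
(3),\quad(50,\,20),\quad(1638,\,1890,\,252),\quad
(312480,\,1414000,\,715890,\,115500,\,5005).
\]
Since $A_2$ and $A_4$ are positive and $A_3$ is negative, for $k\le4$ it remains
to examine
\begin{align*}
\Se_2(m)-A_2&=\tfrac14(m^2-10),\\
\So_3(m)+A_3&=\tfrac1{48}(m^2-4)(7m^2+128),\\
\Se_4(m)-A_4&=m^6+\tfrac{63}4m^4+\tfrac{273}2m^2-\tfrac{1409}2 .
\end{align*}
The first has no integer root, the second is positive for $m\ge3$, and the
third is positive for $m\ge2$.

For $k=5$ we find $\So_5(2)=1662500/3$. By \eqref{eq:top} we have
$\So_6(2)>2.7\cdot10^8$ and $\So_7(2)>1.7\cdot10^{13}$. Comparing with Table
\ref{tab:e} proves \eqref{eq:goal} in these three cases.
\end{proof}

\subsection{Large staircases}
Put $G_i=2^i\tilde c_i(\frac12)$ and $\Gamma_k=G_1\cdots G_k$. Then
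$G_{i+2}=(1+4(i+1)^2)G_i$, and $G_1,\dots,G_9$ are
\[
1,\ 5,\ 17,\ 185,\ 1105,\ 18685,\ 160225,\ 3680945,\ 41177825 .
\]
By induction, $G_i\le2^ii!$ for all $i$, and $G_i\ge4^i$ for $i\ge5$.

\begin{lemma}\label{lem:bound}
For $0\le h\le\ell$ we have
$e_{\ell-h,h}\le67\cdot2^{\ell-N}\,\Gamma_k\binom Nh4^{-h}$.
\end{lemma}

\begin{proof}
The polynomial in Corollary \ref{cor:e} has nonnegative coefficients.
Evaluating it at $y=\frac12$, we get
\[
e_{\ell-h,h}\le2^{\ell-h}\sum_{\Sigma J=h}d_J\prod_{i\notin J}\frac{G_i}{2^i}
=2^{\ell-N}\,\Gamma_k\,4^{-h}\sum_{\Sigma J=h}d_J\prod_{i\in J}\frac{4^i}{G_i}.
\]
The last product is at most $\prod_{i\le4}4^i/G_i=4^{10}/15725<67$, and the
weights add up to $\binom Nh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonzero} for $k=8$]
Here $N=36$ and $\ell=12$. The sum of the numbers
$\binom{36}h4^{-h}/(13-h)$, for $0\le h\le12$, is $344.9\ldots$ over even $h$
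and $304.2\ldots$ over odd $h$. The terms of $A_8$ alternate in sign, and
$67\cdot2^{-24}\,\Gamma_8<7.7\cdot10^{17}$. So Lemma \ref{lem:bound} gives
$|A_8|<2.7\cdot10^{20}$.

If $\Sigma J=13$, the complement of $J$ has sum $23$, and therefore contains
$7$ or $8$. The coefficient of $y^{21}$ in $\prod_{i\notin J}\tilde c_i$ is
then at least $2^2+4^2+6^2=56$. As $\eta_{24}>6.05\cdot10^{10}$ and
$\eta_{22}>1.18\cdot10^9$, we obtain
\[
\So_8(2)\ge\binom{36}{13}(\eta_{24}+56\,\eta_{22})>2.9\cdot10^{20}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonzero} for $k\ge9$]
Lemma \ref{lem:bound} gives $|A_k|\le67\cdot2^{\ell-N}\,\Gamma_k(5/4)^N$. In
view of \eqref{eq:top}, it suffices to show that
\[
Y_k=\frac{N!}{(\ell+1)!\,\Gamma_k}\Big(\frac2\pi\Big)^{N-\ell}
\Big(\frac45\Big)^N
\]
is larger than $34$. Direct evaluation gives $Y_9>41$, $Y_{10}>220$ and
$Y_{11}>10^5$. We finish by showing that $Y_{k+3}>Y_k$ for $k\ge9$.

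Put $d=k+2\ge11$. When $k$ increases by $3$, the numbers $N$ and $\ell$
increase by $3d$ and $d$. Hence
\[
\frac{Y_{k+3}}{Y_k}
=\frac{1}{G_{d-1}G_dG_{d+1}}\Big(\frac{256}{125\pi^2}\Big)^d\,
\prod_{i=1}^d\frac{N+3i}{\ell+1+i}\,\prod_{i=1}^d(N+3i-1)(N+3i-2).
\]
Since $3(\ell+1)\le N+5$ and $N\ge45$, each factor of the first product exceeds
$2.7$. The $2d$ integers in the second product lie symmetrically in the
interval $[N,N+3d]$. So that product is at least the $d$-th power of
\[
N(N+3d)=\tfrac14(d^2-1)(d^2-4)>2.6\,d^3 .
\]
The inequality of arithmetic and geometric means gives
$(d-1)!\le(d/2)^{d-1}$, and therefore
\[
G_{d-1}G_dG_{d+1}\le2^{3d}\,(d-1)!\,d!\,(d+1)!\le9\,d^{3d}.
\]
Finally, $256/(125\pi^2)>0.2$. Altogether $Y_{k+3}/Y_k>1.4^d/9>1$.
\end{proof}

\section{The existence theorems}\label{sec:proofs}

\subsection{Semistable bundles}
In rank two the next lemma is \cite[Proposition 6.3]{Mu01}.

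\begin{lemma}\label{lem:parity}
Suppose that $F$ has a nondegenerate alternating form with values in
$\Lambda$, and that $E$ has rank two and determinant $K\otimes\Lambda$. Then
$\dim\Hom(F,E)\equiv\deg F\pmod2$.
\end{lemma}

\begin{proof}
Write $E$ as an extension of a line bundle $L'$ by a line bundle $L$. Scaling
the extension class deforms $E$ to $L\oplus L'$, and by Mumford's theorem this
does not change the parity. Since $F\cong F^*\otimes\Lambda$, Serre duality
gives
\begin{equation}\label{eq:serre}
h^0(F^*\otimes L')=h^1(F^*\otimes L).
\end{equation}
So the parity is that of $\chi(F^*\otimes L)$. This is the parity of $\deg F$,
because $F$ has even rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $k=\nu-1$ in the alternating case and $k=\nu$ in the symmetric case. If
$k\le0$, any semistable $E$ with the right determinant will do; for $\nu=1$
this follows from Lemma \ref{lem:parity}. So let $k\ge1$. The hypothesis says
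that $N\le3g-3$, that is, $t=g-\ell-1\ge0$.

Take $X$ and $\cW$ as in Section \ref{sec:int}. The expression for
$s_\delta(\cW)$ given by Lemma \ref{lem:pj} does not depend on the genus. By
Remark \ref{rem:genus} and Theorem \ref{thm:integral}, the number
\[
\int_Xs_\delta(\cW)\,x^{2\tau+\varepsilon}\gamma^t
\]
is a nonzero multiple of $\So_k(m)+A_k$ if $\deg\Lambda$ is odd, and of
$\Se_k(m)-A_k$ if it is even. By Theorem \ref{thm:nonzero} it is nonzero,
unless $m=2$, $k=3$ and $\deg\Lambda$ is odd. This exception does not occur.
Indeed, if $m=2$ the form is alternating and $\Lambda\cong\det F$, so that
$k=3$ forces $\deg\Lambda\equiv\nu=4\pmod 2$.

Thus $s_\delta(\cW)\ne0$. By Proposition \ref{prop:class} and Lemma
\ref{lem:parity}, there is a point $y\in X$ with $\dim\Hom(F,\cE'_y)\ge\nu$.
\end{proof}

\subsection{Stable bundles}
We use the following theorem of Teixidor i Bigas \cite{Te14}. If $C$ is a
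general curve and $G$ is a general bundle of given rank and degree on $C$, then
for every line bundle $L$ the twisted Petri map
\[
H^0(G\otimes L)\otimes H^0(K\otimes G^*\otimes L^{-1})\to H^0(K)
\]
is injective. In particular, in the degree for which $\chi(G\otimes L)=0$, the
line bundles with $h^0(G\otimes L)\ge s$ form a set of dimension at most
$g-s^2$, which is empty if $s^2>g$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
A bundle $F$ of rank two has a nondegenerate alternating form with values in
$\det F$. So the first assertion is a case of Theorem \ref{thm:general}. If
$\deg F$ is odd, then $E$ has odd degree and is stable.

Now let $\deg F$ be even, let $(C,F)$ be general, and write $\nu=2s$. We may
assume that $s\ge1$. Let $Z\subseteq X$ be the locus where
$\dim\Hom(F,\cE'_y)\ge2s$. We have shown that it is nonempty, so by
Proposition \ref{prop:class}
\begin{equation}\label{eq:lower}
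\dim Z\ge3g-2-s(2s-1).
\end{equation}

Suppose that $\cE'_y$ is strictly semistable for every $y\in Z$. Then $\cE'_y$
has a line subbundle $L$ of the same degree as the quotient $L'$, and
$\chi(F^*\otimes L)=0$. By \eqref{eq:serre} we have
$h^0(F^*\otimes L')=h^0(F^*\otimes L)$, hence $h^0(F^*\otimes L)\ge s$.
Therefore $s^2\le g$, and $L$ varies in a set of dimension at most $g-s^2$.

The stable bundle $\cE_y$ has degree $2\deg L+1$, so $L$ is saturated in it.
Thus $\cE_y$ is a nonsplit extension of $L'(o)$ by $L$. Since
$L\otimes L'(o)^{-1}$ has degree $-1$, these extensions are parametrized by
$\mathbb P^{g-1}$. The point $y$ is determined by the extension, because the
quotient at $o$ that defines $\cE'_y$ vanishes on $L$. Hence
\[
\dim Z\le2g-1-s^2 .
\]
Together with \eqref{eq:lower} this gives $(g-s^2)+(s-1)\le0$. Both summands
are nonnegative, so $g=s=1$, a contradiction.
\end{proof}

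\subsection{The number of bundles}
\begin{proof}[Proof of Theorem \ref{thm:count}]
Here $g=\ell+1$, $\tau=0$ and $m=2$. For odd $\nu$, the statement follows
directly from Proposition \ref{prop:class} and Theorem \ref{thm:integral}.

For even $\nu$, the map $y\mapsto\cE'_y$ is a smooth $\mathbb P^1$-fibration
over the moduli space of stable bundles, and $Z$ is the preimage of
$M_C(2,K:\nu F)$. The fibre over $E$ parametrizes the bundles $\tilde E$ with
$E\subsetneq\tilde E\subsetneq E(o)$. In this family the determinant is pulled
back from $C$, and the quotients $\tilde E/E$ form the line bundle
$\cO_{\mathbb P^1}(-1)$. So $-x$ has degree one on each fibre, and the required
number is $\int_Xs_\delta(\cW)(-x)$. We conclude again by Theorem
\ref{thm:integral}.
\end{proof}

\begin{ex}
For $g=\nu=6$ we have $\Se_5(2)=1909600/3$ and $H_5=4465125$, and the number is
$4$. For $g=8$ and $\nu=7$ we have $\So_6(2)=4851919625$ and
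$H_6=46414974375$, and the number is $32$.
\end{ex}

\section{Future directions}

\subsection{The converse}
Theorem \ref{thm:main} is the existence half of a Brill--Noether theorem. We
have not proved that for general $(C,F)$ the loci of type II have the expected
dimension, or that they are empty when this dimension is negative. Both
statements would follow from a positive answer to the next question. Its
analogue for type III is the main result of \cite{Te08}.

\begin{question}
Let $(C,F)$ be general. Is the natural map
\[
\textstyle\bigwedge^2\Hom(F,E)\to H^0\big(S^2E\otimes(\det F)^{-1}\big)
\]
injective for every stable $E$ of rank two with $\det E\cong K\otimes\det F$?
\end{question}

\subsection{Tableaux}
When the Brill--Noether number is zero, the special line bundles on a general
curve are counted by the standard tableaux of a rectangle. Our proof that the
numbers $1,1,4,32,\dots$ of Theorem \ref{thm:count} are positive depends on an
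estimate for $A_k$. It would be interesting to find combinatorial objects that
they count.

\end{document}
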